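\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Defn}{Definition}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\NC}{\mathit{NC}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[The free de Finetti theorem for finite sequences]{The free de Finetti theorem for finite sequences via unitary couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L54; Secondary 46L67, 60G09}

\begin{document}

\begin{abstract}
We study how far a finite quantum exchangeable sequence is from a sequence that is free and
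identically distributed with amalgamation. We show that a sequence of length $n$ becomes exactly
of this form after its $j$-th term is conjugated by a unitary within $C\sqrt{(j-1)/n}$ of the
identity in operator norm, where $C$ is an absolute constant. We also prove that this order is
optimal among tracial couplings, and that no corresponding approximation holds in variation norm.
This answers, for the quantum permutation group, a question of Banica, Curran and Speicher. The
main tool is a Haagerup inequality for invariant elements of a free product, with constants
independent of $n$.
\end{abstract}

\maketitle

\section{Introduction}

Two lines of work meet in this paper. The first goes back to Diaconis and Freedman \cite{DF80},
who proved that $k$ terms of an exchangeable sequence of length $n$ are within $k(k-1)/n$, in
variation norm, of a conditionally independent and identically distributed sequence. Behind their
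estimate is a coupling: sampling with and without replacement differ only on the diagonals of
$\{1, \ldots, n\}^k$, and these have small probability. The second is the free de Finetti theorem
of K\"ostler and Speicher \cite{KS09}. It says that an infinite sequence of noncommutative random
variables is invariant under the quantum permutation groups $S_n^+$ if and only if it is free and
identically distributed with amalgamation over its tail algebra. Like its classical counterpart,
it fails for finite sequences.

The known approximations for finite quantum exchangeable sequences concern moments. Curran
\cite{Cur09} showed that their operator-valued moments of degree $d$ are within $D_d/n$ of those
of a conditionally free sequence, with $D_d$ depending only on $d$. Banica, Curran and Speicher
\cite[Theorem 4.8]{BCS12} extended this to other easy quantum groups, and further finite de
Finetti theorems, in terms of cumulants, were obtained by J.~Wang \cite{Wan25}. All of these rest
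on the Weingarten formula and treat one degree at a time, so they do not control norms or spectra.
The concluding remarks of \cite{BCS12} ask whether the approximation can be strengthened, as it is
in the work of Diaconis and Freedman, and whether the coordinates on $S_n^+$ and $O_n^+$ approach
free variables in a stronger sense than in moments. For the coordinates on $O_n^+$, Brannan
\cite{Bra14} proved strong convergence, that is, convergence of the norms of polynomials.

We answer the question for $S_n^+$, by constructing a coupling. Let $x_1, \ldots, x_n$ be quantum
exchangeable. We find, in a larger algebra, unitaries $v_j$ with
\begin{equation*}
\norm{v_j - 1} \leq C \sqrt{\frac{j-1}{n}}
\end{equation*}
such that the variables $v_j^\ast x_j v_j$ are free and identically distributed with amalgamation
(Theorem \ref{thm:definetti}). The constant $C$ is absolute; we have not tried to make it small.
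The order $\sqrt{k/n}$ for the first $k$ terms cannot be improved by any tracial coupling (Theorem
\ref{thm:lower}). On the other hand, two terms of a quantum exchangeable sequence of any length can
be at the largest possible variation distance from all conditionally free, identically distributed
pairs (Proposition \ref{prop:tv}). Thus the two norms trade places. Classically the approximation
holds in variation norm and fails in $L^\infty$, and in the free case the opposite is true.

The coupling is a free version of the passage from sampling with replacement to sampling without
replacement. A free draw from $n$ objects is a partition of unity $(p_i)_{i=1}^n$. To make it avoid
the previous draws, recorded by projections $e_i$, we look for a unitary $w$ whose diagonal part
$\sum_i e_i w p_i$ vanishes. We find $w$ by a contraction argument among the elements invariant
under $S_n^+$. Invariance serves two purposes. It forces the resulting family to have exactly the
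Haar distribution, and it gives a Haagerup inequality with constants independent of $n$, which
turns $L^2$ estimates into norm estimates. Inequalities of this type originate in \cite{Haa79};
see \cite{RX06} for general free products and \cite{Bra13} for quantum automorphism groups. The
passage from such an inequality to a Banach algebra is as in \cite{Jol90}, and contraction
arguments in algebras of noncommutative power series were used for free transport in \cite{GS14}.

Here is the plan. Section \ref{sec:not} fixes the notation. Section \ref{sec:prel} contains a
characterization of the Haar distribution and describes the action on a free product. In Section
\ref{sec:Haa} we prove the Haagerup inequality, and in Section \ref{sec:col} we use it to couple
the columns of a quantum permutation matrix with free ones. The de Finetti theorem is deduced in
Section \ref{sec:dF}. The two lower bounds, both coming from urn sequences, occupy Section
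\ref{sec:lower}.

\section{Notation and definitions}
\label{sec:not}

A $W^\ast$-probability space is a von Neumann algebra with a faithful normal state. We refer to
\cite{VDN92} for freeness, with and without amalgamation. We use repeatedly that two families with
the same $\ast$-distribution under faithful normal states generate isomorphic $C^\ast$-algebras and
isomorphic von Neumann algebras. The operator norm is $\norm{\cdot}$, and
$\norm{x}_2 = \tau(x^\ast x)^{1/2}$ for a trace $\tau$.

\subsection{Partitions and diagonals.}
Put $[n] = \{1, \ldots, n\}$, and let $\NC(d)$ be the set of noncrossing partitions of $[d]$. For
$\pi \in \NC(d)$, the diagonal $[n]^d_{\geq \pi}$ consists of those $(i_1, \ldots, i_d) \in [n]^d$
that are constant on each block of $\pi$. Its indicator function is denoted by $\xi_\pi$.

\subsection{The quantum permutation group.}
\label{sec:Sn}
Let $\Pol$ be the Hopf $\ast$-algebra of $S_n^+$ \cite{Wan98}. It is generated by projections
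$u_{ij}$, $i, j \in [n]$, such that each row and each column of $u = (u_{ij})$ is a partition of
unity. The coproduct and the counit are the $\ast$-homomorphisms given by
\begin{equation*}
\Delta(u_{ij}) = \sum_{a=1}^n u_{ia} \otimes u_{aj}, \qquad \eps(u_{ij}) = \delta_{ij}.
\end{equation*}
We need three standard facts; see \cite{Wor87,Wan98} for the first two and \cite{BC07} for the
third.
\begin{enumerate}
\item The Haar state $h$ is a faithful trace on $\Pol$, with
$(\id \otimes h)\Delta = (h \otimes \id)\Delta = h(\cdot) 1$ and $h(u_{ij}) = 1/n$. We write $L$ for
the von Neumann algebra generated by $\Pol$ in the GNS representation of $h$.
\item The space $\Pol^\circ = \ker h$ has a linear basis, orthonormal for $h$, made up of the
elements $\sqrt{\dim v}\, v_{ab}$, where $v$ runs over representatives of the nontrivial
irreducible unitary corepresentations. Here $\Delta(v_{ab}) = \sum_c v_{ac} \otimes v_{cb}$, and
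both $v$ and $\bar{v} = (v_{ab}^\ast)$ are unitary matrices.
\item For $n \geq 4$, a function $f : [n]^d \rightarrow \C$ satisfies
\begin{equation}
\label{eq:fix}
\sum_{a \in [n]^d} u_{i_1 a_1} \cdots u_{i_d a_d} f(a) = f(i) 1 \quad \text{for all } i \in [n]^d
\end{equation}
if and only if it lies in the span of $\{\xi_\pi : \pi \in \NC(d)\}$.
\end{enumerate}

\begin{Defn}
A family $(q_{ij})_{i \in [n], j \in [k]}$ in a tracial $W^\ast$-probability space is
\emph{invariant} if for all $d$ and all $j_1, \ldots, j_d \in [k]$ the function
$f(i) = \tau(q_{i_1 j_1} \cdots q_{i_d j_d})$ satisfies \eqref{eq:fix}. It is a \emph{magic
rectangle} if the $q_{ij}$ are projections, $\sum_i q_{ij} = 1$ for each $j$, and
$q_{ij} q_{il} = 0$ for $j \neq l$.
\end{Defn}

\subsection{Quantum exchangeable sequences.}
\label{sec:qe}
\begin{Defn}
Elements $x_1, \ldots, x_n$ of a $W^\ast$-probability space $(M, \phi)$ are \emph{quantum
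exchangeable} if
\begin{equation*}
\sum_{i \in [n]^d} \phi(x_{i_1}^{s_1} \cdots x_{i_d}^{s_d}) \, u_{i_1 j_1} \cdots u_{i_d j_d}
= \phi(x_{j_1}^{s_1} \cdots x_{j_d}^{s_d}) 1
\end{equation*}
for all $d$, all $j \in [n]^d$ and all $s \in \{1, \ast\}^d$.
\end{Defn}

Assume that the $x_j$ generate $M$. Applying $h$ to this identity, we see that
\begin{equation*}
\beta(x_j) = \sum_{i=1}^n x_i \otimes u_{ij}
\end{equation*}
extends to a normal state-preserving embedding of $(M, \phi)$ into
$(M \bar{\otimes} L, \phi \otimes h)$. It satisfies
$(\beta \otimes \id) \beta = (\id \otimes \Delta) \beta$. Consequently $E = (\id \otimes h) \beta$
is a $\phi$-preserving conditional expectation onto the fixed point algebra
\begin{equation*}
B = \{b \in M : \beta(b) = b \otimes 1\}.
\end{equation*}
This is the conditional expectation used in \cite{Cur09,BCS12}.

\subsection{Reduced words.}
Let $\Q$ be the algebraic unital free product of two copies of $\Pol$, regarded as a subalgebra of
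the free product $(L \ast L, \tau = h \ast h)$. Elements of the first copy have \emph{color} $1$,
and the generators of this copy are again called $u_{ij}$. Elements of the second copy have color
$2$, and its generators are called $u'_{ij}$. We write $a^\circ = a - \tau(a)$.

A reduced word is a product of centered letters of alternating colors. Let $\Q_d$ be the span of
the reduced words of length $d$, with $\Q_0 = \C$. Then $\Q = \bigoplus_d \Q_d$ is an orthogonal
decomposition, and $x_d$ denotes the component of $x \in \Q$ in $\Q_d$. A \emph{basic word} is a
reduced word whose letters belong to the basis from Section \ref{sec:Sn}. The basic words form an
orthonormal linear basis of $\Q$.

\section{Preliminaries}
\label{sec:prel}

The first lemma is the uniqueness of the invariant state on a quantum homogeneous space; compare
\cite{BSS12}. The sums over diagonals in its proof are discrete versions of the product measures of
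\cite{RW97,Ans00}, and as in \cite{Ans00} we evaluate them one interval block at a time.

\begin{Lemma}
\label{lem:unique}
Let $n \geq 4$. An invariant magic rectangle with $k$ columns has the same joint distribution as
the first $k$ columns of $u$.
\end{Lemma}

\begin{proof}
Fix $j \in [k]^d$, and let $f(i) = \tau(q_{i_1 j_1} \cdots q_{i_d j_d})$. Since $f$ lies in the span
of the $\xi_\pi$, it is determined by its inner products with them. For $s \leq t$, the sum
$\sum_{a=1}^n q_{a j_s} q_{a j_{s+1}} \cdots q_{a j_t}$ equals $1$ if $j_s = \cdots = j_t$, and $0$
otherwise. Every noncrossing partition has a block that is an interval, and deleting this block
leaves a noncrossing partition. By induction on the number of blocks,
\begin{equation*}
\sum_{i \in [n]^d_{\geq \pi}} q_{i_1 j_1} \cdots q_{i_d j_d} =
\begin{cases}
1 & \text{if $j$ is constant on each block of $\pi$}, \\
0 & \text{otherwise}.
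\end{cases}
\end{equation*}
So $f$ is the same for all invariant magic rectangles. The first $k$ columns of $u$ form one of
them, because $(\id \otimes h) \Delta = h(\cdot) 1$.
\end{proof}

Let $\alpha : \Q \rightarrow \Pol \otimes \Q$ be the unital $\ast$-homomorphism which is $\Delta$ on
each of the two copies of $\Pol$. The \emph{invariant elements} are those in the $\ast$-algebra
\begin{equation*}
\F = \{x \in \Q : \alpha(x) = 1 \otimes x\}.
\end{equation*}

\begin{Lemma}
\label{lem:action}
For basic words $\sigma$ we have $\alpha(\sigma) = \sum_{\sigma'} V_{\sigma \sigma'} \otimes \sigma'$,
where $\sigma'$ runs over basic words with the same sequence of colors as $\sigma$. The matrix $V$
is a direct sum of finite blocks, and both $V$ and $\bar{V} = (V_{\sigma \sigma'}^\ast)$ are
unitary. In particular $(\id \otimes \tau) \alpha = \tau(\cdot) 1$, and the component of an
invariant element along any given sequence of colors is invariant.
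\end{Lemma}

\begin{proof}
For single letters this is the second fact in Section \ref{sec:Sn}. For longer words,
$V_{\sigma \sigma'} = V_{\sigma_1 \sigma'_1} \cdots V_{\sigma_d \sigma'_d}$. Thus each block of $V$
is a tensor product of unitary corepresentations, and the corresponding block of $\bar{V}$ is the
tensor product of their conjugates in the opposite order. The last assertions follow at once.
\end{proof}

\section{A Haagerup inequality for invariant elements}
\label{sec:Haa}

Already for a single letter, the operator norm is not controlled by the $L^2$ norm uniformly in
$n$: the projection $u_{11}$ has $L^2$ norm $n^{-1/2}$. The point of this section is that invariant
elements behave as well as elements of a free group algebra.

\begin{Thm}
\label{thm:Haa}
Let $x \in \F \cap \Q_d$ and $y \in \Q_e$. Then $(xy)_m = 0$ unless $|d - e| \leq m \leq d + e$, and
for every $m$
\begin{equation*}
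\norm{(xy)_m}_2 \leq \norm{x}_2 \norm{y}_2.
\end{equation*}
\end{Thm}

\begin{proof}
For a finite matrix $X$ with entries in $\Pol$, let $\norm{X}$ be its operator norm as a matrix over
$L$, and let $\norm{X}_{\HS}^2$ be the sum of the squared $L^2$ norms of its entries. Since $h$ is a
trace, $\norm{X}_{\HS}$ is unchanged when $X$ is multiplied on either side by a unitary matrix.

Consider the product of two reduced words $a_1 \cdots a_d$ and $b_1 \cdots b_e$, and put
$t_r = \prod_{s=1}^r \tau(a_{d+1-s} b_s)$. Repeated use of $ab = (ab)^\circ + \tau(ab)$ shows that
this product is a sum of terms of two kinds. For $0 \leq r \leq \min(d, e)$ there is the term
\begin{equation}
\label{eq:even}
t_r \, a_1 \cdots a_{d-r} \, b_{r+1} \cdots b_e,
\end{equation}
present when this word is reduced. For $0 \leq r < \min(d, e)$ there is the term
\begin{equation}
\label{eq:odd}
t_r \, a_1 \cdots a_{d-r-1} \, (a_{d-r} b_{r+1})^\circ \, b_{r+2} \cdots b_e,
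\end{equation}
present when $a_{d-r}$ and $b_{r+1}$ have the same color. Their lengths are $d + e - 2r$ and
$d + e - 2r - 1$. This proves the first assertion. Note that if the last $r$ letters of the first
word form $\rho^\ast$ and the first $r$ letters of the second form $\rho'$, for basic words $\rho$
and $\rho'$, then $t_r = \delta_{\rho \rho'}$.

Let $m = d + e - 2r$. Write $x = \sum x(\sigma, \rho) \, \sigma \rho^\ast$ and
$y = \sum y(\rho, \kappa) \, \rho \kappa$ as combinations of reduced words, where $\sigma$, $\rho$,
$\kappa$ are basic words of lengths $d - r$, $r$, $e - r$. By \eqref{eq:even},
\begin{equation*}
(xy)_m = \sum_{\sigma \kappa \text{ reduced}} \Bigl( \sum_\rho x(\sigma, \rho) y(\rho, \kappa) \Bigr)
\sigma \kappa,
\end{equation*}
and the required bound is the Cauchy-Schwarz inequality.

Now let $m = d + e - 2r - 1$. Write $x = x^1 + x^2$ and $y = y^1 + y^2$, with
\begin{equation*}
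x^c = \sum_{\sigma, \rho} \sigma X^c_{\sigma \rho} \rho^\ast, \qquad
y^c = \sum_{\rho, \kappa} \rho \, Y^c_{\rho \kappa} \kappa.
\end{equation*}
Here $X^c_{\sigma \rho}$ and $Y^c_{\rho \kappa}$ are centered letters of color $c$, the basic words
$\sigma$, $\rho$, $\kappa$ have lengths $d - r - 1$, $r$, $e - r - 1$, and all the displayed words
are reduced. Then $\norm{x^c}_2 = \norm{X^c}_{\HS}$ and $\norm{y^c}_2 = \norm{Y^c}_{\HS}$. By
\eqref{eq:odd},
\begin{equation*}
(xy)_m = \sum_{c = 1}^2 \sum_{\sigma, \kappa} \sigma \bigl( (X^c Y^c)_{\sigma \kappa} \bigr)^\circ \kappa,
\end{equation*}
and therefore
\begin{equation*}
\norm{(xy)_m}_2^2 \leq \sum_{c=1}^2 \norm{X^c Y^c}_{\HS}^2
\leq \sum_{c=1}^2 \norm{X^c}^2 \norm{Y^c}_{\HS}^2.
\end{equation*}
It remains to show that $\norm{X} \leq \norm{X}_{\HS}$ for $X = X^c$.

Adding zero rows and columns, we may assume that $\sigma$ and $\rho$ range over finite unions of
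blocks of the matrix in Lemma \ref{lem:action}. Call the corresponding submatrices $V$ and $W$. The
element $x^c$ is invariant. Comparing the coefficients of $\sigma'$ and $\rho'$ in
$\alpha(x^c) = 1 \otimes x^c$ gives
\begin{equation*}
\sum_{\sigma, \rho} (V_{\sigma \sigma'} \otimes 1) \, \Delta(X_{\sigma \rho}) \,
(W_{\rho \rho'}^\ast \otimes 1) = 1 \otimes X_{\sigma' \rho'}.
\end{equation*}
Applying $\id \otimes \eps$, we obtain $V^t X \bar{W} = \eps(X)$, which is a scalar matrix. Both
$V^t = \bar{V}^\ast$ and $\bar{W}$ are unitary. Hence
\begin{equation*}
\norm{X} = \norm{\eps(X)} \leq \norm{\eps(X)}_{\HS} = \norm{X}_{\HS}. \qedhere
\end{equation*}
\end{proof}

For $x \in \Q$ define
\begin{equation*}
\tn{x} = \sum_{d \geq 0} (2d + 1) \norm{x_d}_2.
\end{equation*}

\begin{Cor}
\label{cor:Banach}
For $x, y \in \F$ we have $\tn{xy} \leq \tn{x} \, \tn{y}$, $\tn{x^\ast} = \tn{x}$ and
$\norm{x} \leq \tn{x}$.
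\end{Cor}

\begin{proof}
The components $x_d$ are invariant by Lemma \ref{lem:action}. So the first inequality follows from
the Theorem and the identity
\begin{equation*}
\sum_{m = |d - e|}^{d + e} (2m + 1) = (2d + 1)(2e + 1).
\end{equation*}
The second statement holds because $\tau$ is a trace. Finally $|\tau(z)| \leq \tn{z}$, and so
$\norm{x} = \lim_{m \rightarrow \infty} \tau((x^\ast x)^m)^{1/2m} \leq \tn{x}$.
\end{proof}

\begin{Lemma}
\label{lem:band}
Let $R : \Q \rightarrow \Q$ be linear, with $\norm{Rx}_2 \leq \gamma \norm{x}_2$ and
$R(\Q_d) \subset \bigoplus_{|m - d| \leq s} \Q_m$ for all $d$. Then $\tn{Rx} \leq 7 \gamma \tn{x}$
if $s = 2$, and $\tn{Rx} \leq 13 \gamma \tn{x}$ if $s = 4$.
\end{Lemma}

\begin{proof}
We may assume that $x \in \Q_d$. For $m < d$ we have $2m + 1 \leq 2d + 1$, and for $m = d + t$ with
$t \geq 0$ we have $2m + 1 \leq (2d + 1)(2t + 1)$. By the Cauchy-Schwarz inequality,
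\begin{equation*}
\tn{Rx} \leq \Bigl( s + \sum_{t=0}^s (2t + 1)^2 \Bigr)^{1/2} (2d + 1) \norm{Rx}_2.
\end{equation*}
The number in the large parentheses is $37$ for $s = 2$ and $169$ for $s = 4$.
\end{proof}

\section{The columns of a quantum permutation matrix}
\label{sec:col}

\subsection{The diagonal projection}
Fix $j$ with $1 \leq j < n$, and put $\theta = j/n$. In $\Q$, consider the projections
\begin{equation*}
e_i = \sum_{l=1}^j u_{il}, \qquad p_i = u'_{i1}, \qquad i \in [n].
\end{equation*}
They satisfy $\tau(e_i) = \theta$, $\sum_i e_i = j$, $\tau(p_i) = 1/n$ and $\sum_i p_i = 1$. Define
\begin{equation*}
Tx = \sum_{i=1}^n e_i x p_i, \qquad T'x = (T(x^\ast))^\ast = \sum_{i=1}^n p_i x e_i.
\end{equation*}
Since the $p_i$ are mutually orthogonal, $T$ and $T'$ are orthogonal projections on
$L^2(L \ast L, \tau)$. Each of them changes the length of a word by at most $2$.

\begin{Lemma}
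\label{lem:Tinv}
The maps $T$ and $T'$ preserve $\F$, and $\tn{T1} \leq 6 \sqrt{\theta}$.
\end{Lemma}

\begin{proof}
We have $\alpha(e_i) = \sum_a u_{ia} \otimes e_a$ and $\alpha(p_i) = \sum_b u_{ib} \otimes p_b$. Since
$\sum_i u_{ia} u_{ib} = \delta_{ab}$, for $x \in \F$
\begin{equation*}
\alpha(Tx) = \sum_{a, b} \Bigl( \sum_i u_{ia} u_{ib} \Bigr) \otimes e_a x p_b = 1 \otimes Tx.
\end{equation*}
The statement for $T'$ follows by taking adjoints. Next,
$\norm{T1}_2^2 = \tau(T1) = \sum_i \tau(e_i) \tau(p_i) = \theta$, and $T1$ has components of length
at most $2$. So $\tn{T1} \leq (1 + 9 + 25)^{1/2} \sqrt{\theta}$.
\end{proof}

The ranges of $T$ and $T'$ are almost orthogonal. The reason is that elements of the first mostly
begin with a letter of color $1$, and elements of the second mostly begin with a letter of color
$2$.

\begin{Lemma}
\label{lem:angle}
As an operator on $L^2(L \ast L, \tau)$, $TT'$ has norm at most $2 \sqrt{\theta}$.
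\end{Lemma}

\begin{proof}
Let $\Lambda_c$ be the orthogonal projection onto the closed span of the nonempty reduced words
beginning with a letter of color $c$. It commutes with right multiplication by elements of the
other color. If $q$ is a projection of color $c$, acting by left multiplication, then
$(1 - \Lambda_c) q (1 - \Lambda_c) = \tau(q) (1 - \Lambda_c)$. Hence
\begin{equation}
\label{eq:first}
\norm{(1 - \Lambda_c) y}_2^2 \leq \tau(q) \norm{y}_2^2 \quad \text{whenever } qy = y.
\end{equation}

Suppose that $y = Ty$. Then $e_i (y p_i) = y p_i$. Since $\Lambda_1$ commutes with right
multiplication by $p_i$, \eqref{eq:first} gives
\begin{equation*}
\norm{(1 - \Lambda_1) y}_2^2 = \sum_i \norm{(1 - \Lambda_1)(y p_i)}_2^2
\leq \theta \sum_i \norm{y p_i}_2^2 = \theta \norm{y}_2^2.
\end{equation*}

Suppose that $y = T'y$, and put $\eta_i = (1 - \Lambda_2)(p_i y)$. Then $p_i y = p_i y e_i$, so that
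$\eta_i = \eta_i e_i$. Using the Cauchy-Schwarz inequality and then \eqref{eq:first},
\begin{equation*}
\norm{(1 - \Lambda_2) y}_2^2 = \Bigl\Vert \sum_i \eta_i e_i \Bigr\Vert_2^2
\leq \Bigl\Vert \sum_i e_i \Bigr\Vert \sum_i \norm{\eta_i}_2^2
\leq \frac{j}{n} \sum_i \norm{p_i y}_2^2 = \theta \norm{y}_2^2.
\end{equation*}

Thus $(1 - \Lambda_1) T$ and $(1 - \Lambda_2) T'$ both have norm at most $\sqrt{\theta}$. As
$\Lambda_2 \leq 1 - \Lambda_1$, the same bound holds for $T \Lambda_2$. It remains to write
$TT' = T \Lambda_2 T' + T (1 - \Lambda_2) T'$.
\end{proof}

\subsection{Adding one column}
From now on $\theta_0 = 1400^{-2}$.

\begin{Prop}
\label{prop:step}
Suppose that $\theta = j/n \leq \theta_0$. There is a unitary $w$ in the $C^\ast$-algebra generated
by the $e_i$ and the $p_i$ such that $\norm{w - 1} \leq 24 \sqrt{\theta}$ and the family
\begin{equation}
\label{eq:new}
(u_{i1}, \ldots, u_{ij}, \, w p_i w^\ast)_{i \in [n]}
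\end{equation}
has the same joint distribution as the first $j + 1$ columns of $u$.
\end{Prop}

\begin{proof}
Let $\F_0$ be the set of invariant elements of the unital $\ast$-algebra generated by the $e_i$ and
the $p_i$, and let $\A$ be its completion in the norm $\tn{\cdot}$. By Corollary \ref{cor:Banach},
$\A$ is a unital Banach $\ast$-algebra, and the inclusion of $\F_0$ extends to a contractive
$\ast$-homomorphism $\iota : \A \rightarrow L \ast L$. By Lemmas \ref{lem:band}, \ref{lem:Tinv} and
\ref{lem:angle}, $T$ and $T'$ extend to idempotent operators on $\A$, and
\begin{equation*}
\tn{Tx} \leq 7 \tn{x}, \qquad \tn{TT'x} \leq 26 \sqrt{\theta} \, \tn{x}.
\end{equation*}
Since $T$ is also continuous for the operator norm, $\iota T = T \iota$.

Put $g(a) = \exp(a) - 1 - a$, and define $F : \A \rightarrow \A$ by
\begin{equation*}
F(z) = T1 + TT'(z^\ast) + T \bigl( g(z^\ast - z) \bigr).
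\end{equation*}
Let $r = 12 \sqrt{\theta}$, so that $2r \leq 1$. If $\tn{a}, \tn{a'} \leq 2r$, the power series of
$g$ gives
\begin{equation*}
\tn{g(a) - g(a')} \leq (e^{2r} - 1) \tn{a - a'} \leq 4r \tn{a - a'}.
\end{equation*}
So on the ball $\tn{z} \leq r$ the map $F$ is Lipschitz with constant
\begin{equation*}
26 \sqrt{\theta} + 7 \cdot 4r \cdot 2 = 698 \sqrt{\theta} \leq \tfrac{1}{2}.
\end{equation*}
Moreover $\tn{F(0)} = \tn{T1} \leq r/2$. Hence $F$ maps this ball to itself and has a fixed point
$z$ in it.

The range of $F$ lies in the range of $T$, so $Tz = z$ and $T'(z^\ast) = z^\ast$. For
$a = z^\ast - z$ we get
\begin{equation*}
T(\exp a) = T1 + T(z^\ast) - z + T(g(a)) = F(z) - z = 0.
\end{equation*}
Let $w = \iota(\exp a)$. Since $a^\ast = -a$, this is a unitary, and
$\norm{w - 1} \leq \norm{\iota(a)} \leq 2r$. Also $e_i w p_i = (Tw) p_i = 0$. Therefore
$w p_i w^\ast$ is orthogonal to $u_{i1}, \ldots, u_{ij}$, and \eqref{eq:new} is a magic rectangle.

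It remains to check that it is invariant. Let $x \in \F_0$, and put $q_{il} = u_{il}$ for $l \leq j$
and $q_{i, j+1} = x p_i x^\ast$. Then $\alpha(q_{il}) = \sum_a u_{ia} \otimes q_{al}$ for all
$l \leq j + 1$. Multiplying such identities and using $(\id \otimes \tau) \alpha = \tau(\cdot) 1$, we
see that the family $(q_{il})$ is invariant. Now $w$ is a norm limit of elements $x \in \F_0$, and
the solutions of \eqref{eq:fix} form a closed subspace. So \eqref{eq:new} is invariant, and Lemma
\ref{lem:unique} applies.
\end{proof}

\subsection{The coupling}
Let $A_j \cong \C^n$ be the subalgebra of $L$ spanned by the $j$-th column of $u$. From now on
$C = 2800$.

\begin{Thm}
\label{thm:coupling}
For every $n$ there are a tracial $W^\ast$-probability space $(N, \tau)$ containing $(L, h)$ and
unitaries $w_1, \ldots, w_n \in N$ such that
\begin{equation*}
\norm{w_j - 1} \leq C \sqrt{\frac{j - 1}{n}}
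\end{equation*}
and the algebras $w_1^\ast A_1 w_1, \ldots, w_n^\ast A_n w_n$ are freely independent. If
$j - 1 \leq \theta_0 n$, the constant $C$ can be replaced by $24$, and $w_j$ lies in the
$C^\ast$-algebra generated by the algebras $w_l^\ast A_l w_l$, $l \leq j$.
\end{Thm}

\begin{proof}
Let $k$ be the largest integer in $[n]$ with $k - 1 \leq \theta_0 n$. Let $N_0$ be the tracial free
product of $k$ copies of $\C^n$, each with the uniform trace, and let $p_{1j}, \ldots, p_{nj}$ be
the minimal projections of the $j$-th copy. We construct unitaries
$w_j \in C^\ast(p_{il} : i \in [n], \, l \leq j)$, for $j \leq k$, such that
$\norm{w_j - 1} \leq 24 \sqrt{(j-1)/n}$ and the projections $q_{ij} = w_j p_{ij} w_j^\ast$ have the
joint distribution of the first $k$ columns of $u$.

Take $w_1 = 1$. Suppose that $j < k$ and that $w_1, \ldots, w_j$ have been found. The family
$(q_{il})_{i \in [n], l \leq j}$ is free from $(p_{i, j+1})_{i \in [n]}$. So there is a
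trace-preserving isomorphism
\begin{equation*}
C^\ast(u_{il}, \, p_i : i \in [n], \, l \leq j) \rightarrow
C^\ast(q_{il}, \, p_{i, j+1} : i \in [n], \, l \leq j)
\end{equation*}
taking $u_{il}$ to $q_{il}$ and $p_i$ to $p_{i, j+1}$. Let $w_{j+1}$ be the image of the unitary of
Proposition \ref{prop:step}. This completes the induction.

Identify $q_{ij}$ with $u_{ij}$ for $j \leq k$, and let $N_1$ be the free product of $N_0$ and $L$
with amalgamation over the von Neumann algebra generated by these projections. In $N_1$ we have
$w_j^\ast u_{ij} w_j = p_{ij}$ for $j \leq k$. Finally, let $N$ be generated by $N_1$ and by Haar
unitaries $w_{k+1}, \ldots, w_n$ which are free from each other and from $N_1$. Then $N_1$ and the
algebras $w_j^\ast N_1 w_j$, $j > k$, are freely independent. For $j > k$ we have
$\norm{w_j - 1} \leq 2 = C \sqrt{\theta_0} \leq C \sqrt{(j-1)/n}$.
\end{proof}

In particular, for every $I \subset [n]$ the projections $\sum_{i \in I} u_{ij}$, $j \leq k$, are
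within $2C \sqrt{(k-1)/n}$ in norm of freely independent projections of trace $|I|/n$. The case
$I = \{1\}$ gives the coordinates $u_{11}, \ldots, u_{1k}$ considered in \cite{BCS12}. The last
sentence of the Theorem has the following consequence for the quantum homogeneous spaces of
\cite{BSS12}.

\begin{Cor}
If $k - 1 \leq \theta_0 n$, the $C^\ast$-subalgebra of $L$ generated by the first $k$ columns of $u$
admits a trace-preserving embedding into the reduced $C^\ast$-algebra of the free product of $k$
cyclic groups of order $n$.
\end{Cor}

\section{The de Finetti theorem}
\label{sec:dF}

\begin{Thm}[finite free de Finetti theorem]
\label{thm:definetti}
Let $x_1, \ldots, x_n$ be a quantum exchangeable sequence generating $(M, \phi)$, and let
$E : M \rightarrow B$ be as in Section \ref{sec:qe}. There are a $W^\ast$-probability space
$(\tilde{M}, \tilde{\phi})$ containing $(M, \phi)$, a $\tilde{\phi}$-preserving conditional
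expectation $\tilde{E} : \tilde{M} \rightarrow B$ extending $E$, and unitaries
$v_1, \ldots, v_n \in \tilde{M}$, with the following properties.
\begin{enumerate}
\item Each $v_j$ commutes with $B$, lies in the centralizer of $\tilde{\phi}$, and satisfies
$\norm{v_j - 1} \leq C \sqrt{(j-1)/n}$.
\item The variables $y_j = v_j^\ast x_j v_j$, $j \in [n]$, are $\ast$-free with amalgamation over
$B$, and each has the same $B$-valued $\ast$-distribution as $x_1$.
\end{enumerate}
In particular,
\begin{equation*}
\norm{x_j - y_j} \leq 2C \sqrt{\frac{j-1}{n}} \, \norm{x_1}.
\end{equation*}
If $\phi$ is a trace, so is $\tilde{\phi}$.
\end{Thm}

\begin{proof}
Take $N$ and $w_j$ from Theorem \ref{thm:coupling}, and put $p_{ij} = w_j^\ast u_{ij} w_j$. Let
$\tilde{M} = M \bar{\otimes} N$ and $\tilde{\phi} = \phi \otimes \tau$. We embed $M$ in $\tilde{M}$ by
means of $\beta$, so that $B$ becomes $B \otimes 1$. Let $\tilde{E} = E \circ (\id \otimes \tau)$.
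Then $\tilde{E} \circ \beta = E \circ E = E$. The unitaries $v_j = 1 \otimes w_j$ have the first
property, and
\begin{equation*}
y_j = v_j^\ast \beta(x_j) v_j = \sum_{i=1}^n x_i \otimes p_{ij}.
\end{equation*}

Let $P$ be a $\ast$-polynomial in one variable with coefficients in $B$. Each column of $(u_{ij})$
and of $(p_{ij})$ is a partition of unity, so
\begin{equation*}
\beta(P(x_j)) = \sum_{i=1}^n P(x_i) \otimes u_{ij}, \qquad
P(y_j) = \sum_{i=1}^n P(x_i) \otimes p_{ij}.
\end{equation*}
The first identity gives $E(P(x_j)) = \frac{1}{n} \sum_i P(x_i)$. In particular this average belongs
to $B$. The second then gives
\begin{equation*}
\tilde{E}(P(y_j)) = \frac{1}{n} \sum_{i=1}^n P(x_i) = E(P(x_1)).
\end{equation*}
So the $y_j$ have the required distribution. Moreover, if $\tilde{E}(P(y_j)) = 0$, then
$\sum_i P(x_i) = 0$, and therefore
\begin{equation*}
P(y_j) = \sum_{i=1}^n P(x_i) \otimes \Bigl( p_{ij} - \frac{1}{n} \Bigr).
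\end{equation*}
Take a product of such elements in which neighboring indices $j$ are different. The columns of
$(p_{ij})$ are freely independent, so $\id \otimes \tau$ vanishes on this product, and hence so does
$\tilde{E}$. This is freeness with amalgamation over $B$. The norm estimate follows from the first
property, since $\norm{x_j} = \norm{x_1}$.
\end{proof}

The unitaries $w_j$ do not depend on the sequence. The same proof therefore applies to the quantum
exchangeable sequences of algebras of \cite{Cur09}, with one unitary for each algebra.

\begin{Cor}
\label{cor:poly}
Assume that $\norm{x_1} \leq 1$. Let $P = \sum_\omega a_\omega \otimes \omega$ be a finite sum, where
the $\omega$ are $\ast$-monomials in $k$ variables and the $a_\omega$ belong to an arbitrary
$C^\ast$-algebra. Then
\begin{equation*}
\norm{P(x_1, \ldots, x_k) - P(y_1, \ldots, y_k)} \leq
2C \sqrt{\frac{k-1}{n}} \, \sum_\omega \deg(\omega) \norm{a_\omega}.
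\end{equation*}
The same quantity bounds the difference of the norms of these two operators and, if they are
self-adjoint, the Hausdorff distance between their spectra.
\end{Cor}

\begin{proof}
Replace the letters of each monomial one at a time.
\end{proof}

Applying $\tilde{E}$ to a single monomial of degree $d$ gives the error $2Cd \sqrt{(k-1)/n}$ for
operator-valued moments. For fixed $d$, Curran's bound $D_d/n$ is smaller. The present one is
linear in $d$, and tends to zero as long as $d = o(\sqrt{n/k})$.

\section{Lower bounds: urn sequences}
\label{sec:lower}

For any real numbers $\lambda_1, \ldots, \lambda_n$, the variables $x_j = \sum_i \lambda_i u_{ij}$ are
quantum exchangeable in $(L, h)$, because $\Delta(x_j) = \sum_a x_a \otimes u_{aj}$. These are the
urn sequences of \cite{KS09,Cur09}.

\subsection{One marked ball}
The urn sequence $x_j = u_{1j}$ consists of mutually orthogonal projections of trace $1/n$. It shows
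that the order in Theorem \ref{thm:definetti} is optimal. This remains so if the algebra of
amalgamation and the distribution of the $y_j$ may be chosen at will.

\begin{Thm}
\label{thm:lower}
Let $x_1, \ldots, x_k$ be mutually orthogonal projections of trace $1/n$ in a tracial
$W^\ast$-probability space. Let $y_1, \ldots, y_k$ be self-adjoint elements of the same space which
are free and identically distributed with respect to the trace-preserving conditional expectation
$E$ onto some von Neumann subalgebra. Then
\begin{equation*}
\max_{j \leq k} \norm{x_j - y_j} \geq \frac{1}{8} \sqrt{\frac{k-1}{n}}.
\end{equation*}
\end{Thm}

\begin{proof}
Call the left-hand side $\delta$. We may assume that $k \geq 2$ and $\delta < 1/8$. The spectrum of
$y_j$ lies within $\delta$ of $\{0, 1\}$. So the spectral projection $r_j$ of $y_j$ for
$(1/2, \infty)$ satisfies $\norm{r_j - x_j} \leq \eta$, where $\eta = 2 \delta < 1/4$. In particular
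$r_j$ is equivalent to $x_j$, and $\tau(r_j) = 1/n$. Since $r_j (1 - x_j) = r_j (r_j - x_j)$,
\begin{equation}
\label{eq:close}
\tfrac{1}{2} \norm{r_j - x_j}_2^2 = \tau(r_j (1 - x_j)) = \norm{r_j (1 - x_j)}_2^2
\leq \frac{\eta^2}{n}.
\end{equation}
Put $Y_j = \sum_{l \neq j} r_l$ and $f(t) = t/(1 + t)$. We estimate
$S = \sum_j \tau(r_j f(Y_j))$ from both sides.

For a positive operator $Y$ and vectors $\xi$, $\zeta$,
\begin{equation*}
\langle f(Y) \xi, \xi \rangle \leq \norm{\xi - \zeta}^2 + \langle Y \zeta, \zeta \rangle,
\end{equation*}
because the difference of the two sides is $\Vert (1 + Y)^{1/2} \zeta - (1 + Y)^{-1/2} \xi \Vert^2$.
Apply this in $L^2(\tau)$ with $Y = Y_j$, $\xi = r_j$ and $\zeta = x_j$. Using
$\sum_{j \neq l} x_j \leq 1 - x_l$ and \eqref{eq:close},
\begin{equation}
\label{eq:up}
S \leq \sum_j \norm{r_j - x_j}_2^2 + \sum_l \tau \Bigl( r_l \sum_{j \neq l} x_j \Bigr)
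\leq \frac{3 k \eta^2}{n}.
\end{equation}

For the other direction, let $b = E(r_j)$, which does not depend on $j$, and let $m_j = E(f(Y_j))$.
Then $0 \leq m_j \leq E(Y_j) = (k - 1) b$. By freeness,
\begin{equation*}
\tau(r_j f(Y_j)) = \tau(b m_j) \geq \frac{\tau(m_j^2)}{k - 1} \geq \frac{\tau(m_j)^2}{k - 1}.
\end{equation*}
The function $f$ is operator monotone, so $f(Y_j) \geq f(r_l) = r_l/2$ for $l \neq j$. Hence, by
\eqref{eq:close},
\begin{equation*}
\tau(m_j) \geq \sum_{l \neq j} \tau(x_l f(Y_j)) \geq \frac{1}{2} \sum_{l \neq j} \tau(x_l r_l)
\geq \frac{(k - 1)(1 - \eta^2)}{2n}.
\end{equation*}
Therefore $S \geq k (k - 1)(1 - \eta^2)^2 / (4n^2)$. Together with \eqref{eq:up} and $\eta < 1/4$
this gives
\begin{equation*}
4 \delta^2 = \eta^2 \geq \Bigl( \frac{15}{16} \Bigr)^2 \, \frac{k - 1}{12 n}
\geq \frac{k - 1}{16 n}. \qedhere
\end{equation*}
\end{proof}

\subsection{Distinct balls}
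Now take $x_j = \sum_i i \, u_{ij}$, with $n \geq 2$. The distribution of a pair of self-adjoint
variables with spectrum in $[n]$ is a state on the full free product $\C^n \ast \C^n$, and the
variation distance between two such distributions is the norm of their difference. Classically, two
draws without replacement from this urn are at distance $2/n$ from two independent draws.

\begin{Prop}
\label{prop:tv}
Let $y_1, y_2$ be self-adjoint variables with spectrum in $[n]$ in a $W^\ast$-probability space
$(M, \phi)$. Suppose that they are free and identically distributed with respect to a
$\phi$-preserving conditional expectation $E$ onto a von Neumann subalgebra $B$. Then the
distributions of $(x_1, x_2)$ and $(y_1, y_2)$ are at variation distance $2$.
\end{Prop}

\begin{proof}
Let $p$ and $p'$ be the spectral projections of $y_1$ and $y_2$ at the same point of $[n]$, and put
$r = p \wedge (1 - p')$ and $r' = (1 - p) \wedge p'$. We first show that $r = 0$, by a commutation
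argument of the kind used in \cite{Lin93}.

We may assume that $M$ is generated by $M_1 = W^\ast(B, p)$ and $M_2 = W^\ast(B, p')$. Let $R_0$ be
the projection of $L^2(M, \phi)$ onto $L^2(B, \phi)$. For $c = 1, 2$ let $R_c$ be the projection onto
the closed span of the alternating products of $E$-centered elements of $M_1$ and $M_2$ whose last
letter is in $M_c$. By freeness $R_0 + R_1 + R_2 = 1$. Acting by left multiplication, $p'$ commutes
with $R_1$ and $p$ commutes with $R_2$. Hence
\begin{equation*}
r R_1 r' = r R_1 p' r' = r p' R_1 r' = 0, \qquad r R_2 r' = r p R_2 r' = r R_2 p r' = 0.
\end{equation*}
Also $r r' = 0$, and so $r R_0 r' = 0$. Evaluating at the cyclic vector gives
$\phi(E(r) E(r')) = 0$. The pairs $(p, p')$ and $(p', p)$ have the same $B$-valued distribution, so
$E(r) = E(r')$. It follows that $E(r) = 0$, and hence $r = 0$.

Let $s_{i1}$ and $s_{i2}$ be the minimal projections of the two copies of $\C^n$ in
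$\C^n \ast \C^n$, and put $g = \sum_i s_{i1} s_{i2} s_{i1}$, so that $0 \leq g \leq 1$. Evaluated at
$(x_1, x_2)$ this element is zero, since $u_{i1} u_{i2} = 0$. Evaluated at $(y_1, y_2)$, its kernel
projection is the sum of $n$ projections of the form $r$, and so is zero. The contractions
$2 g^{1/m} - 1$ therefore have expectation $-1$ under the first distribution, while under the second
their expectations tend to $1$ as $m \rightarrow \infty$.
\end{proof}

\begin{thebibliography}{VDN92}

\bibitem[Ans00]{Ans00}
Michael Anshelevich, \emph{Free stochastic measures via noncrossing partitions}, Adv. Math.
\textbf{155} (2000), 154--179.

\bibitem[BC07]{BC07}
Teodor Banica and Beno\^{\i}t Collins, \emph{Integration over quantum permutation groups}, J. Funct.
Anal. \textbf{242} (2007), 641--657.

\bibitem[BCS12]{BCS12}
Teodor Banica, Stephen Curran, and Roland Speicher, \emph{De {F}inetti theorems for easy quantum
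groups}, Ann. Probab. \textbf{40} (2012), no.~1, 401--435.

\bibitem[BSS12]{BSS12}
Teodor Banica, Adam Skalski, and Piotr So{\l}tan, \emph{Noncommutative homogeneous spaces: the
matrix case}, J. Geom. Phys. \textbf{62} (2012), 1451--1466.

\bibitem[Bra13]{Bra13}
Michael Brannan, \emph{Reduced operator algebras of trace-preserving quantum automorphism groups},
Doc. Math. \textbf{18} (2013), 1349--1402.

\bibitem[Bra14]{Bra14}
Michael Brannan, \emph{Strong asymptotic freeness for free orthogonal quantum groups}, Canad. Math.
Bull. \textbf{57} (2014), 708--720.

\bibitem[Cur09]{Cur09}
Stephen Curran, \emph{Quantum exchangeable sequences of algebras}, Indiana Univ. Math. J.
\textbf{58} (2009), 1097--1125.

\bibitem[DF80]{DF80}
Persi Diaconis and David Freedman, \emph{Finite exchangeable sequences}, Ann. Probab. \textbf{8}
(1980), 745--764.

\bibitem[GS14]{GS14}
Alice Guionnet and Dimitri Shlyakhtenko, \emph{Free monotone transport}, Invent. Math. \textbf{197}
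(2014), 613--661.

\bibitem[Haa79]{Haa79}
Uffe Haagerup, \emph{An example of a non nuclear {$C^\ast$}-algebra, which has the metric
approximation property}, Invent. Math. \textbf{50} (1979), 279--293.

\bibitem[Jol90]{Jol90}
Paul Jolissaint, \emph{Rapidly decreasing functions in reduced {$C^\ast$}-algebras of groups},
Trans. Amer. Math. Soc. \textbf{317} (1990), 167--196.

\bibitem[KS09]{KS09}
Claus K\"ostler and Roland Speicher, \emph{A noncommutative de {F}inetti theorem: invariance under
quantum permutations is equivalent to freeness with amalgamation}, Comm. Math. Phys. \textbf{291}
(2009), 473--490.

\bibitem[Lin93]{Lin93}
Peter~A. Linnell, \emph{Division rings and group von {N}eumann algebras}, Forum Math. \textbf{5}
(1993), 561--576.

\bibitem[RX06]{RX06}
\'Eric Ricard and Quanhua Xu, \emph{Khintchine type inequalities for reduced free products and
applications}, J. Reine Angew. Math. \textbf{599} (2006), 27--59.

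\bibitem[RW97]{RW97}
Gian-Carlo Rota and Timothy~C. Wallstrom, \emph{Stochastic integrals: a combinatorial approach},
Ann. Probab. \textbf{25} (1997), no.~3, 1257--1283.

\bibitem[VDN92]{VDN92}
D.~V. Voiculescu, K.~J. Dykema, and A.~Nica, \emph{Free random variables}, CRM Monograph Series,
vol.~1, American Mathematical Society, Providence, RI, 1992.

\bibitem[Wan25]{Wan25}
Jianquan Wang, \emph{Finite de {F}inetti theorems for free easy quantum groups}, preprint, 2025,
\texttt{arXiv:2507.05632}.

\bibitem[Wan98]{Wan98}
Shuzhou Wang, \emph{Quantum symmetry groups of finite spaces}, Comm. Math. Phys. \textbf{195}
(1998), 195--211.

\bibitem[Wor87]{Wor87}
S.~L. Woronowicz, \emph{Compact matrix pseudogroups}, Comm. Math. Phys. \textbf{111} (1987),
613--665.

\end{thebibliography}

\end{document}
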